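\documentclass[11pt]{amsart}

\usepackage[a4paper,hmargin=3.3cm,vmargin=3.6cm]{geometry}
\usepackage{amsfonts,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\h{\mathbb{H}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\Iscr{\mathscr{I}}
\newcommand\Pscr{\mathscr{P}}
\newcommand\Tcal{\mathcal{T}}
\newcommand\CMC{\mathrm{CMC\text{-}1}}
\newcommand\ord{\mathrm{ord}}
\newcommand\wt{\widetilde}

\begin{document}

\thispagestyle{empty}

\begin{center}
{\bf\Large Complete CMC-1 surfaces in hyperbolic space\\ \smallskip by classical function theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

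\bigskip

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
We give a short proof of the theorem of Alarc\'on, Castro-Infantes, and Hidalgo on almost proper, hence complete, conformal $\CMC$ immersions into $\h^3$ with arbitrary complex structure, prescribed jets, and prescribed regular ends. One coordinate of the underlying null curve is chosen at the outset by the Weierstrass theorem and never changed. What remains is a period problem for a single holomorphic function, which we solve with the theorems of Mergelyan and Rouch\'e and a quadratic equation. The proof uses no Oka theory, no Riemann--Hilbert problem, and no approximation theorem for null curves.

\smallskip
\noindent{\bf Keywords}\hspace*{0.1cm}
Bryant surface, regular end, Riemann surface, holomorphic null curve, period problem.

\smallskip
\noindent{\bf Mathematics Subject Classification (2020)}\hspace*{0.1cm}
53A10, 53C42, 32E30, 30F30.
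}
\end{quote}

%
%
\section{Introduction}\label{sec:intro}

\noindent The purpose of this paper is to give a short proof of the following interpolation theorem for surfaces of constant mean curvature $1$ ($\CMC$) in hyperbolic space $\h^3$. When $m$ takes only odd values, it is the main theorem of Alarc\'on, Castro-Infantes, and Hidalgo \cite[Theorem 1.1]{ACH}.

\begin{theorem}\label{th:main}
Let $\Lambda$ and $E$ be disjoint closed discrete subsets of an open Riemann surface $M$, let $\varphi$ be a conformal $\CMC$ immersion of a neighborhood of $\Lambda$ into $\h^3$, and let $k\colon\Lambda\to\N=\{1,2,\ldots\}$ and $m\colon E\to\N$ be arbitrary maps. Then there is an almost proper, complete, conformal $\CMC$ immersion $\psi\colon M\setminus E\to\h^3$ such that:
\begin{enumerate}[label=\rm(\roman*)]
\item\label{i} $\psi$ and $\varphi$ have the same $k(p)$-jet at each $p\in\Lambda$.
\item\label{ii} At each $p\in E$, $\psi$ has a regular end of finite total curvature and multiplicity $m(p)$.
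\item\label{iii} This end is smooth whenever $m(p)=1$.
\end{enumerate}
\end{theorem}

Theorem \ref{th:main} is proved in Section \ref{sec:proof}. A continuous map is {\em almost proper} if the preimage of each compact set has compact connected components. The notions concerning ends come from Umehara and Yamada \cite{UY} and Bohle and Peters \cite{BP}, and are recalled in Section \ref{sec:bryant}.

By Bryant \cite{Bryant}, $\CMC$ surfaces are locally the projections of holomorphic null curves in $SL_2(\C)$. Mart\'in, Umehara, and Yamada \cite{MUY} found a transformation that produces such curves from null curves in $\C^2\times\C^*$. In suitable linear coordinates, the latter are triples of holomorphic functions $(u,v,w)$ with
\begin{equation}\label{eq:null}
	du\,dv+(dw)^2=0
\end{equation}
and $w\neq0$. The proof in \cite{ACH} rests on a Runge theorem for these curves. It uses period dominating sprays into the null quadric, the Mergelyan theorem for null curves in $\C^3$ (see \cite{AFL21}), and a Riemann--Hilbert deformation adapted from Alarc\'on and Forstneri\v c \cite{AF}. All three functions change at every step, so the zeros of $w$ must be controlled throughout. Alarc\'on and Hidalgo \cite{AH} later developed a full approximation theory for null curves in $SL_2(\C)$, which includes poles and properness. Their Theorem 3.1, applied to local models such as those in Lemma \ref{lem:end} below, also yields ends of even multiplicity. Our contribution is therefore the proof rather than the statement. We do not reprove the Runge and Carleman theorems of \cite{ACH,AH}, and we do not use them.

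Our starting point is that, in the upper half-space model, the surface given by $(u,v,w)$ has height
\[
	\frac{|w|^2}{1+|u|^2}.
\]
For almost properness it suffices that the height be small on the boundaries of an exhaustion of $M$. If $w$ is small at just {\em one point} of a boundary curve, then it is small on a short arc, and it remains to make $u$ large on the complementary arc. Thus the only conditions on $w$ are interpolation conditions, and $w$ can be fixed from the beginning. We then write $-(dw)^2=\alpha\beta$ for holomorphic $1$-forms $\alpha,\beta$ and obtain $u$ and $v$ from the following result.

By a {\em normal exhaustion} of $M$ we mean an exhaustion $M_1\Subset M_2\Subset\cdots$ by connected, smoothly bounded compact domains that are Runge (see Section \ref{sec:lemma}). One exists whose boundaries $bM_n$ avoid any given closed discrete set.

\begin{theorem}\label{th:periods}
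Let $\alpha,\beta\not\equiv0$ be holomorphic $1$-forms on an open Riemann surface $M$, let $\Lambda\subset M$ be closed and discrete, and let $k\colon\Lambda\to\N$ and $c\colon\Lambda\to\C^2$ be maps. Let $\{M_n\}_{n\in\N}$ be a normal exhaustion with $\Lambda\cap bM_n=\varnothing$. For each $n$, let $R_n>0$ and let $B_n\subset bM_n$ consist of one compact Jordan arc in each component of $bM_n$. Then there are holomorphic functions $h,u,v$ on $M$ such that:
\begin{enumerate}[label=\rm(\alph*)]
\item\label{a} $du=e^h\alpha$ and $dv=e^{-h}\beta$.
\item\label{b} $\ord_p h\ge k(p)$ and $(u(p),v(p))=c(p)$ for all $p\in\Lambda$.
\item\label{c} $|u|\ge R_n$ on $B_n$ for all $n\in\N$.
\end{enumerate}
\end{theorem}

Several ideas behind Theorem \ref{th:periods} are well known. Correcting the periods of a $1$-form by a factor $e^h$, found first on curves and then approximated, goes back to Gunning and Narasimhan \cite{GN}; see also Kusunoki and Sainouchi \cite{KS}. The pair $(e^h\alpha,e^{-h}\beta)$ is the L\'opez--Ros deformation \cite{LR} with a variable parameter. It was used by Alarc\'on, Fern\'andez, and L\'opez \cite{AFeL} to prescribe a coordinate of a minimal surface. Making one coordinate large on boundary arcs by a translation, while another is kept fixed, is a device of Alarc\'on and L\'opez \cite{AL}. Theorem \ref{th:periods} is a variant of their results with a fixed component; see also \cite[Ch.\ 3]{AFL21}.

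We prove it from scratch in Sections \ref{sec:lemma} and \ref{sec:global}. The period equations are added one at a time, and each new one reduces to a quadratic equation. Its solution is isolated, and this property is handed on to the next step. As a result, there are no sprays into the null quadric to construct, no nonflatness condition to maintain, and no separate critical and noncritical cases.

%
%
\section{A semi-global lemma on periods}\label{sec:lemma}

\noindent Throughout, $M$ is a connected open Riemann surface and $\Oscr(M)$ is its algebra of holomorphic functions. Near a point $p$, the letter $z$ denotes a local coordinate with $z(p)=0$, and $\ord_p$ is the order of a meromorphic function or $1$-form at $p$. A compact set $S\subset M$ is {\em Runge} if $M\setminus S$ has no relatively compact components. Paths are piecewise smooth. We use three classical theorems.

\begin{enumerate}
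\item[(W)] {\em Weierstrass--Florack} (see \cite[\S26]{Forster}). Let $P\subset M$ be closed and discrete, and for $p\in P$ let $f_p\not\equiv0$ be a holomorphic germ at $p$ and $n_p\in\N$. There is $f\in\Oscr(M)$, without zeros in $M\setminus P$, such that $f/f_p=1+O(z^{n_p})$ at each $p\in P$. (Take $f_0$ with the right divisor, and multiply it by the exponential of a function interpolating the jets of $\log(f_p/f_0)$.) The same holds for $1$-forms, since $M$ carries a holomorphic $1$-form without zeros.

\item[(M)] {\em Mergelyan--Bishop} (\cite{Bishop}; see \cite[Theorem 5]{FFW}). If $S\subset M$ is a Runge compact set, then every continuous function on $S$ that is holomorphic in $\mathring S$ is a uniform limit on $S$ of functions in $\Oscr(M)$.

\item[(R)] {\em Rouch\'e} (see \cite[\S10]{Chirka}). Suppose that holomorphic maps $\Phi_l\colon\C^d\to\C^d$ converge locally uniformly to $\Phi$, and that $x$ is an isolated zero of $\Phi$. Then for large $l$ there are isolated zeros $x_l$ of $\Phi_l$ with $x_l\to x$.
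\end{enumerate}

Fix holomorphic $1$-forms $\alpha,\beta\not\equiv0$ on $M$ and a function $\tau\in\Oscr(M)$, $\tau\not\equiv0$, and put $\Iscr=\tau\,\Oscr(M)$. For a path $\gamma$ and a bounded Borel function $h$ on it, set
\[
	\Pscr_\gamma(h)=\Big(\int_\gamma e^h\alpha\,,\ \int_\gamma e^{-h}\beta\Big)\in\C^2 .
\]
We write $t\cdot f=\sum_i t_if_i$.

\begin{definition}\label{def:stable}
A {\em period system} is a finite family of equations $\Pscr_{\gamma_j}=c_j$, $j=1,\ldots,N$, where the $\gamma_j$ are paths in $M$ and $c_j\in\C^2$. A function $h\in\Iscr$ is a {\em stable solution} of the system if there is $f\in\Iscr^{2N}$ such that $t=0$ is an isolated zero of the map
\[
	\C^{2N}\ni t\longmapsto\big(\Pscr_{\gamma_j}(h+t\cdot f)-c_j\big)_{j=1}^N\in\C^{2N}.
\]
Every $h\in\Iscr$ is a stable solution of the empty system.
\end{definition}

The next lemma adds one equation to a system.

\begin{lemma}\label{lem:step}
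Let $S\subset M$ be a Runge compact set containing the paths $\gamma_1,\ldots,\gamma_{N+1}$, and let $c_1,\ldots,c_{N+1}\in\C^2$. Let $I\subset S$ be a smooth open Jordan arc that is relatively open in $S$, is traversed exactly once by $\gamma_{N+1}$, and is disjoint from $\gamma_1,\ldots,\gamma_N$. If $h$ is a stable solution of the system $\Pscr_{\gamma_j}=c_j$, $j\le N$, then for every $\varepsilon>0$ there is a stable solution $\wt h$ of the system $\Pscr_{\gamma_j}=c_j$, $j\le N+1$, with $|\wt h-h|<\varepsilon$ on $S\setminus I$.
\end{lemma}

\begin{proof}
Replacing $(\alpha,\beta)$ by $(e^h\alpha,e^{-h}\beta)$, we may assume that $h=0$. Let $f\in\Iscr^{2N}$ be as in Definition \ref{def:stable}, and write $\gamma=\gamma_{N+1}$.

We first solve the new equation with a step function. Take a compact subarc of $I$ containing no zeros of $\alpha$, $\beta$, or $\tau$, and parametrize it regularly by $[0,1]$ in the direction of $\gamma$. For $0<r<1/2$ let $I_1$ and $I_2$ be the subarcs corresponding to $[0,r]$ and $[r,2r]$, and set
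\[
	(a_i,b_i)=\Pscr_{I_i}(0)\quad(i=1,2),\qquad
	(a_0,b_0)=c_{N+1}-\Pscr_\gamma(0)+\Pscr_{I_1}(0)+\Pscr_{I_2}(0).
\]
Each of these six numbers is a smooth function of $r$ with nonzero derivative at $r=0$. We can therefore fix a small $r>0$ for which none of them vanishes. Let $\chi_i$ be the characteristic function of $I_i$ without its endpoints, and put $\chi=(\chi_1,\chi_2)$. For $s\in\C^2$, the equation $\Pscr_\gamma(s\cdot\chi)=c_{N+1}$ reads
\begin{equation}\label{eq:two}
	a_1e^{s_1}+a_2e^{s_2}=a_0,\qquad b_1e^{-s_1}+b_2e^{-s_2}=b_0 .
\end{equation}
With $x=e^{s_1}$, this is equivalent to $e^{s_2}=(a_0-a_1x)/a_2$ and
\[
	\frac{b_1}{x}+\frac{a_2b_2}{a_0-a_1x}=b_0 .
\]
The left hand side is a rational function of degree two, with poles at $0$ and $a_0/a_1$ and a zero at $\infty$. It takes the value $b_0\ne0$ at one or two points, and they lie in $\C\setminus\{0,a_0/a_1\}$. Hence the solution set of \eqref{eq:two} is nonempty and discrete. Choose a solution $s^0$, and define
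\[
	\Phi(t,s)=\big(\Pscr_{\gamma_j}(t\cdot f+s\cdot\chi)-c_j\big)_{j=1}^{N+1},\qquad (t,s)\in\C^{2N}\times\C^2 .
\]
Since $\chi=0$ on $\gamma_1,\ldots,\gamma_N$, the first $N$ entries of $\Phi$ do not depend on $s$, and for small $t$ they all vanish only at $t=0$. For $t=0$, the last entry vanishes exactly when \eqref{eq:two} holds. So $(0,s^0)$ is an isolated zero of $\Phi$.

Next we replace $\chi$ by holomorphic functions. Choose continuous functions $\chi_i^l\colon S\to[0,1]$, $l\in\N$, supported in $I_i$ and converging pointwise to $\chi_i$. This is possible because $I$ is relatively open in $S$. For the same reason $I\cap\mathring S=\varnothing$. Thus $\chi_i^l/\tau$, extended by zero off $I_i$, is continuous on $S$ and vanishes on $\mathring S$. Approximating it by (M) and multiplying by $\tau$, we get $\phi_i^l\in\Iscr$ with
\[
	|\phi_i^l-\chi_i^l|<1/l\quad\text{on }S .
\]
Define $\Phi_l$ as $\Phi$, with $\phi^l=(\phi_1^l,\phi_2^l)$ in place of $\chi$. The maps $\phi^l$ are uniformly bounded on $S$ and tend to $\chi$ pointwise, hence in $L^1$ along each $\gamma_j$. It follows that $\Phi_l\to\Phi$ locally uniformly. By (R), $\Phi_l$ has an isolated zero $(t^l,s^l)$ for large $l$, with $(t^l,s^l)\to(0,s^0)$. This says that
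\[
	\wt h=t^l\cdot f+s^l\cdot\phi^l\in\Iscr
\]
is a stable solution of the enlarged system, with $(f,\phi^l)$ in the role of $f$. Since $t^l\to0$, $s^l$ is bounded, and $|\phi_i^l|<1/l$ on $S\setminus I$, we have $|\wt h|<\varepsilon$ on $S\setminus I$ for large $l$.
\end{proof}

%
%
\section{Primitives that are large on boundary arcs}\label{sec:global}

\noindent We now apply Lemma \ref{lem:step} along an exhaustion. All the requirements on $u$ and $v$ in Theorem \ref{th:periods}, including the growth condition \ref{c}, are encoded as period equations.

\begin{proof}[Proof of Theorem \ref{th:periods}]
By (W), choose $\tau\in\Oscr(M)$, $\tau\not\equiv0$, with $\ord_p\tau=k(p)$ for all $p\in\Lambda$, and let $\Iscr=\tau\,\Oscr(M)$. Fix a smoothly bounded closed disc $M_0\subset\mathring M_1\setminus\Lambda$ and a point $p_0\in\mathring M_0$. Let $\Sigma_0$ be the empty system and $h_0=0$. We shall construct period systems $\Sigma_0\subset\Sigma_1\subset\cdots$, where the paths of $\Sigma_n$ lie in $M_n$ and start at $p_0$, and stable solutions $h_n$ of $\Sigma_n$, such that for all $n\in\N$:
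\begin{enumerate}
\item[(A$_n$)] $|h_n-h_{n-1}|<2^{-n}$ on $M_{n-1}\cup B_n$.
\item[(B$_n$)] $\Sigma_n$ contains the equations $\Pscr_\gamma=0$ for a family of loops $\gamma$ generating $H_1(M_n,\Z)$.
\item[(C$_n$)] For each $p\in\Lambda\cap M_n$, $\Sigma_n$ contains the equation $\Pscr_\gamma=c(p)$ for some path $\gamma$ ending at $p$.
\item[(D$_n$)] For each component of $B_n$, $\Sigma_n$ contains the equation $\Pscr_\gamma=(T_n,0)$ for some path $\gamma$ ending on that component, where
\[
	T_n=R_n+e\int_{B_n}|e^{h_{n-1}}\alpha| .
\]
\end{enumerate}

Suppose this has been done. By (A$_n$), the sequence $h_n$ converges locally uniformly to a function $h\in\Oscr(M)$. It satisfies $\ord_ph\ge k(p)$ for $p\in\Lambda$ and solves every $\Sigma_n$. By (B$_n$), the functions
\[
	u=\int_{p_0}e^h\alpha\qquad\text{and}\qquad v=\int_{p_0}e^{-h}\beta
\]
are well defined on $M$. This gives \ref{a}, and (C$_n$) gives \ref{b}. Since $B_n\subset M_{j-1}$ for $j>n$, we have $|h-h_{n-1}|<\sum_{j\ge n}2^{-j}\le1$ on $B_n$. By (D$_n$), $u$ takes the value $T_n$ on each component of $B_n$. Therefore
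\[
	|u|\ge T_n-\int_{B_n}|e^h\alpha|\ge R_n\quad\text{on }B_n,
\]
which is \ref{c}.

We turn to the induction. Assume that $\Sigma_{n-1}$ and $h_{n-1}$ are given; note that (B$_0$) and (C$_0$) hold trivially. Each component of $M_n\setminus\mathring M_{n-1}$ meets $bM_{n-1}$, as $M_n$ is connected, and meets $bM_n$, as $M_{n-1}$ is Runge. By the classification of compact surfaces, $M_n$ is thus obtained from a collar neighborhood of $M_{n-1}$ by attaching finitely many $1$-handles. Their cores, extended across the collar, are disjoint smooth arcs with both endpoints on $bM_{n-1}$, and we may take them to avoid $\Lambda$. The union of $M_{n-1}$ and these arcs is a deformation retract of $M_n$. Its complement in $M_n$ consists of half-open annuli, one along each component of $bM_n$, and each annulus borders on an arc of $bM_{n-1}$.

In these annuli draw further smooth arcs starting on $bM_{n-1}$: one ending at each point of $\Lambda\cap M_n\setminus M_{n-1}$, and one ending on each component of $B_n$. Let $\sigma_1,\ldots,\sigma_d$ be all the arcs, cores included. We choose them pairwise disjoint and, except for their endpoints, contained in $\mathring M_n\setminus M_{n-1}$. Set
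\[
	S=M_{n-1}\cup B_n\cup\sigma_1\cup\cdots\cup\sigma_d .
\]
Each annulus has been slit from its inner boundary and cut across exactly once. What is left of it in $M_n\setminus S$ is therefore connected, and it contains points of $bM_n\setminus B_n$. So every component of $M\setminus S$ contains a component of $M\setminus M_n$, and $S$ is Runge.

Let $\gamma_j$ be a path that goes from $p_0$ to the initial point of $\sigma_j$ within $M_{n-1}$, follows $\sigma_j$, and, if $\sigma_j$ is a core, returns to $p_0$ within $M_{n-1}$. Form $\Sigma_n$ by adding to $\Sigma_{n-1}$ the equations
\[
	\Pscr_{\gamma_j}=0,\qquad \Pscr_{\gamma_j}=c(p),\qquad\text{or}\qquad\Pscr_{\gamma_j}=(T_n,0),
\]
according as $\sigma_j$ is a core, ends at $p\in\Lambda$, or ends on $B_n$. Then (B$_n$), (C$_n$), and (D$_n$) hold. The arc $\sigma_j$ without its endpoints is relatively open in $S$ and disjoint from $M_{n-1}\cup B_n$. It is traversed once by $\gamma_j$ and meets no other path of $\Sigma_n$. Starting from $h_{n-1}$, apply Lemma \ref{lem:step} to these $d$ arcs in turn, with the set $S$ and $\varepsilon=2^{-n}/d$. The result is a stable solution $h_n$ of $\Sigma_n$ satisfying (A$_n$).
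\end{proof}

%
%
\section{From triples of functions to CMC-1 surfaces and their ends}\label{sec:bryant}

\noindent We use the upper half-space model $\h^3=\C\times(0,+\infty)$ and call the second coordinate the {\em height}. In this model Bryant's projection $F\mapsto F\overline F^T$ is
\[
	\pi\colon SL_2(\C)\to\h^3,\qquad
	\pi(F)=\frac{\big(F_{21}\overline F_{11}+F_{22}\overline F_{12}\,,\ 1\big)}{|F_{11}|^2+|F_{12}|^2};
\]
compare \cite[\S2]{BP}, where the roles of the rows are exchanged. Left multiplication by a matrix in $SL_2(\C)$ induces an orientation preserving isometry of $\h^3$. As usual, the sign of the mean curvature is fixed by the orientation of the surface, following \cite{Bryant}. A {\em null curve} is a holomorphic immersion $F$ into $SL_2(\C)$ with $\det(F^{-1}dF)=0$. Bryant's theorem \cite[Theorem A]{Bryant} states that $\pi\circ F$ is a conformal $\CMC$ immersion for every null curve $F$, and that every conformal $\CMC$ immersion is locally of this form.

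The transformation of Mart\'in, Umehara, and Yamada \cite[\S3.1]{MUY} is the biholomorphism $\Tcal\colon\C^2\times\C^*\to SL_2(\C)\setminus\{F_{11}=0\}$,
\[
	\Tcal(u,v,w)=\frac1w\begin{pmatrix}1&u\\ v&uv+w^2\end{pmatrix}
	=\begin{pmatrix}1&0\\ v&1\end{pmatrix}\begin{pmatrix}1/w&0\\ 0&w\end{pmatrix}\begin{pmatrix}1&u\\ 0&1\end{pmatrix}.
\]
If $u,v,w$ are holomorphic functions with $w\ne0$ and $F=\Tcal(u,v,w)$, the factorization gives
\begin{equation}\label{eq:MC}
	F^{-1}dF=\begin{pmatrix}1&-u\\ 0&1\end{pmatrix}
	\begin{pmatrix}-dw/w&du\\ dv/w^2&dw/w\end{pmatrix}
	\begin{pmatrix}1&u\\ 0&1\end{pmatrix}.
\end{equation}
So $\det(F^{-1}dF)=0$ is equivalent to \eqref{eq:null}, and $F$ is an immersion wherever $du\neq0$. The projection of $F$ is
\begin{equation}\label{eq:psi}
	\psi=\pi\circ F=\Big(v+\frac{w^2\,\overline u}{1+|u|^2}\,,\ \frac{|w|^2}{1+|u|^2}\Big).
\end{equation}
Note that the right hand side is real analytic across the zeros of $w$, which it sends to the ideal boundary $\C\times\{0\}$.

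We recall the terminology for ends from \cite{UY}, in the form used in \cite[\S6]{ACH}. Let $F$ be a null curve on a punctured disc $0<|z|<r$, meromorphic at $0$, and suppose that $\psi=\pi\circ F$ is complete at $0$. Write
\[
	F^{-1}dF=\begin{pmatrix}g&-g^2\\ 1&-g\end{pmatrix}\omega .
\]
The induced metric is $(1+|g|^2)^2|\omega|^2$, its total absolute curvature is the spherical area of $g$, and the Hopf differential is $Q=\omega\,dg$. The end is {\em regular} if the hyperbolic Gauss map $dF_{11}/dF_{21}$ extends meromorphically to $0$. Suppose that $Q=(qz^{-2}+O(z^{-1}))\,dz^2\not\equiv0$, and let $\mu=\ord_0g$ and $\nu=\ord_0\omega$. The {\em multiplicity} of the end \cite[Def.\ 5.1]{UY} is the smaller of the positive square roots of
\begin{equation}\label{eq:disc}
	(\nu+1)^2+4q\qquad\text{and}\qquad(2\mu+\nu+1)^2+4q,
\end{equation}
the discriminants of its two indicial equations. The end is {\em smooth} \cite{BP} if $\psi$ extends across $0$, through the ideal boundary, as a smooth conformal immersion.

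The following lemma shows that the ends can be prescribed through the divisors of $w$ and $du$ alone.

\begin{lemma}\label{lem:end}
Let $m\in\N$, and let $u,v,w$ be holomorphic functions near $0\in\C$ satisfying \eqref{eq:null} and $\ord_0w=\ord_0du=m+1$. Then the map $\psi$ in \eqref{eq:psi} has at $0$ a complete regular end of finite total curvature and multiplicity $m$. If $m=1$, the end is smooth.
\end{lemma}

\begin{proof}
The height of $\psi$ tends to zero at $0$, so the end is complete. It is regular because $F=\Tcal(u,v,w)$ is meromorphic at $0$. The function $\rho=du/dw$ has a simple zero at $0$, and $dv=-dw/\rho$ has order $m-1$ there. The first column of \eqref{eq:MC} gives
\[
	\omega=\frac{dv}{w^2},\qquad g=w\rho-u,\qquad\text{hence}\qquad
	dg=w\,d\rho,\qquad Q=-\frac{dw}{w}\,\frac{d\rho}{\rho}.
\]
Thus $g$ is holomorphic at $0$, and the end has finite total curvature. Moreover, $q=-(m+1)$ and $\nu+1=-(m+2)$. Since $\ord_0dg=m+1$, we have $\mu\in\{0,m+2\}$, so $2\mu+\nu+1=\pm(m+2)$. Both numbers in \eqref{eq:disc} therefore equal $(m+2)^2-4(m+1)=m^2$, and the multiplicity is $m$.

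Finally, \eqref{eq:psi} extends $\psi$ real analytically to $0$, with $\psi=(v,0)+O(|z|^{2m+2})$. If $m=1$ then $dv\neq0$ at $0$, so the extension is a conformal immersion.
\end{proof}

%
%
\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\noindent We first normalize the data. Near each $p\in\Lambda$ write $\varphi=\pi\circ F$ for a null curve $F=F^p$. The matrix $Y=F'(p)F(p)^{-1}$ is nonzero and traceless. Multiplying $F$ on the left by $\left(\begin{smallmatrix}1&\lambda\\0&1\end{smallmatrix}\right)$ replaces $F_{11}(p)$ and $Y_{12}$ by
\[
	F_{11}(p)+\lambda F_{21}(p)\qquad\text{and}\qquad Y_{12}-2\lambda Y_{11}-\lambda^2Y_{21}.
\]
Neither polynomial in $\lambda$ is identically zero. Since $\Lambda$ is countable, one value of $\lambda$ makes both nonzero for every $p\in\Lambda$. The theorem is invariant under orientation preserving isometries of $\h^3$, so we may assume that $F_{11}(p)\ne0$ and $Y_{12}\neq0$ for all $p\in\Lambda$. Then $F^p=\Tcal(u_p,v_p,w_p)$ near $p$, where $(u_p,v_p,w_p)$ satisfies \eqref{eq:null} and
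\[
	w_p(p)\neq0,\qquad u_p'(p)=(F_{12}/F_{11})'(p)=Y_{12}/F_{11}(p)^2\neq0 .
\]

Choose a normal exhaustion $\{M_n\}$ of $M$ whose boundaries avoid $\Lambda\cup E$. Let $Z_n$ consist of one point in each component of $bM_n$. The set $\Lambda\cup E\cup\bigcup_nZ_n$ is closed and discrete. By (W) there are a holomorphic function $w$ and a holomorphic $1$-form $\alpha$ on $M$, both without zeros in $M\setminus E$, such that:
\begin{enumerate}[label=\rm(\Roman*)]
\item\label{I} $w-w_p=O(z^{k(p)+1})$ and $\alpha-du_p=O(z^{k(p)})\,dz$ at each $p\in\Lambda$.
\item\label{II} $\ord_pw=\ord_p\alpha=m(p)+1$ at each $p\in E$.
\item\label{III} $w=1/(n+1)$ on $Z_n$ for each $n\in\N$.
\end{enumerate}
Set $\beta=-(dw)^2/\alpha$. By \ref{II}, $\beta$ has order $m(p)-1\ge0$ at $p\in E$, so it is holomorphic on $M$. By \ref{III}, $w$ is not constant, so $\beta\not\equiv0$. Since $dv_p=-(dw_p)^2/du_p$ and $u_p'(p)\ne0$, condition \ref{I} gives
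\begin{equation}\label{eq:beta}
	\beta-dv_p=O(z^{k(p)})\,dz\quad\text{at each }p\in\Lambda .
\end{equation}
By \ref{III}, each point of $Z_n$ lies in a small open arc of $bM_n$ on which $|w|<1/n$. Let $B_n$ be the complement of these arcs in $bM_n$, and put
\[
	R_n=n\max_{B_n}|w|,\qquad c(p)=(u_p(p),v_p(p))\quad(p\in\Lambda).
\]

Apply Theorem \ref{th:periods} to these data to obtain $h,u,v\in\Oscr(M)$. Then $du\,dv=\alpha\beta=-(dw)^2$, and neither $w$ nor $du=e^h\alpha$ vanishes in $M\setminus E$. Hence
\[
	\psi=\pi\circ\Tcal(u,v,w)\colon M\setminus E\to\h^3
\]
is a conformal $\CMC$ immersion, given by \eqref{eq:psi}.

By \ref{a}, \ref{b}, \ref{I}, and \eqref{eq:beta}, the triples $(u,v,w)$ and $(u_p,v_p,w_p)$ have the same $k(p)$-jet at each $p\in\Lambda$. This proves \ref{i}. By \ref{a} and \ref{II}, Lemma \ref{lem:end} applies at each $p\in E$, and it proves \ref{ii} and \ref{iii}.

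It remains to check the global properties. We have $|w|<1/n$ on $bM_n\setminus B_n$, while $|u|\ge n|w|$ on $B_n$ by \ref{c}. So the height of $\psi$ satisfies
\begin{equation}\label{eq:height}
	\frac{|w|^2}{1+|u|^2}\le\frac1{n^2}\quad\text{on }bM_n,\ n\in\N .
\end{equation}
Let $C\subset\h^3$ be compact. Formula \eqref{eq:psi} extends $\psi$ continuously to $M$, with height zero on $E$, so $\psi^{-1}(C)$ is closed in $M$. By \eqref{eq:height} it is disjoint from $bM_n$ for all large $n$. Each of its components is therefore a closed subset of some $M_n$, and hence compact. Thus $\psi$ is almost proper. Finally, a path of finite length in the induced metric is mapped by $\psi$ into a compact set $C\subset\h^3$. It then stays in one component of $\psi^{-1}(C)$ and cannot be divergent. So $\psi$ is complete. \qed

\begin{thebibliography}{99}

\bibitem{ACH}
A.~Alarc\'on, I.~Castro-Infantes, and J.~Hidalgo.
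Complete CMC-1 surfaces in hyperbolic space with arbitrary complex structure.
arXiv:2306.14482.

\bibitem{AFeL}
A.~Alarc\'on, I.~Fern\'andez, and F.~J. L\'opez.
Complete minimal surfaces and harmonic functions.
{\em Comment. Math. Helv.} 87 (2012), 891--904.

\bibitem{AF}
A.~Alarc\'on and F.~Forstneri\v c.
The Calabi--Yau problem, null curves, and Bryant surfaces.
{\em Math. Ann.} 363 (2015), 913--951.

\bibitem{AFL21}
A.~Alarc\'on, F.~Forstneri\v c, and F.~J. L\'opez.
{\em Minimal surfaces from a complex analytic viewpoint}.
Springer, Cham, 2021.

\bibitem{AH}
A.~Alarc\'on and J.~Hidalgo.
Holomorphic null curves in the special linear group.
arXiv:2503.15137.

\bibitem{AL}
A.~Alarc\'on and F.~J. L\'opez.
Minimal surfaces in $\mathbb R^3$ properly projecting into $\mathbb R^2$.
{\em J. Differential Geom.} 90 (2012), 351--381.

\bibitem{Bishop}
E.~Bishop.
Subalgebras of functions on a Riemann surface.
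{\em Pacific J. Math.} 8 (1958), 29--50.

\bibitem{BP}
C.~Bohle and G.~P. Peters.
Bryant surfaces with smooth ends.
{\em Comm. Anal. Geom.} 17 (2009), 587--619.

\bibitem{Bryant}
R.~L. Bryant.
Surfaces of mean curvature one in hyperbolic space.
{\em Ast\'erisque} 154--155 (1987), 321--347.

\bibitem{Chirka}
E.~M. Chirka.
{\em Complex analytic sets}.
Kluwer, Dordrecht, 1989.

\bibitem{FFW}
J.~E. Forn{\ae}ss, F.~Forstneri\v c, and E.~F. Wold.
Holomorphic approximation: the legacy of Weierstrass, Runge, Oka--Weil, and Mergelyan.
In {\em Advancements in complex analysis}, 133--192. Springer, Cham, 2020.

\bibitem{Forster}
O.~Forster.
{\em Lectures on Riemann surfaces}.
Springer, New York, 1981.

\bibitem{GN}
R.~C. Gunning and R.~Narasimhan.
Immersion of open Riemann surfaces.
{\em Math. Ann.} 174 (1967), 103--108.

\bibitem{KS}
Y.~Kusunoki and Y.~Sainouchi.
Holomorphic differentials on open Riemann surfaces.
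{\em J. Math. Kyoto Univ.} 11 (1971), 181--194.

\bibitem{LR}
F.~J. L\'opez and A.~Ros.
On embedded complete minimal surfaces of genus zero.
{\em J. Differential Geom.} 33 (1991), 293--300.

\bibitem{MUY}
F.~Mart\'in, M.~Umehara, and K.~Yamada.
Complete bounded null curves immersed in $\C^3$ and $SL(2,\C)$.
{\em Calc. Var. Partial Differential Equations} 36 (2009), 119--139.

\bibitem{UY}
M.~Umehara and K.~Yamada.
Complete surfaces of constant mean curvature $1$ in the hyperbolic $3$-space.
{\em Ann. of Math. (2)} 137 (1993), 611--638.

\end{thebibliography}

\end{document}
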